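# A short proof of Wang's theorem on $L_p$-improving convolutions on finite quantum groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** S. Wang characterized the states on a finite quantum group whose convolution operators are contractions from $L_p$ to $L_2$ for some $p<2$. We give a short, elementary proof of the full theorem. The analytic part is Jensen's inequality for the scalar function $t^p-\lambda^2t^2$. The algebraic part tests non-degeneracy on a single matrix coefficient. We also prove Wang's free product theorem without the Ricard–Xu inequality.

## 1. Introduction

Let $\mathbb G$ be a finite quantum group, with finite-dimensional C\*-algebra $C(\mathbb G)$, comultiplication $\Delta$, antipode $S$ and Haar state $h$. Put $\|x\|_p=h(|x|^p)^{1/p}$. Norms without a subscript are operator norms. For functionals $\omega,\omega'$ and $x\in C(\mathbb G)$, put
$$
\omega\star\omega'=(\omega\otimes\omega')\Delta,\qquad \omega\star x=(\iota\otimes\omega)\Delta(x),\qquad x\star\omega=(\omega\otimes\iota)\Delta(x).
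$$
Choose a representative $u^\alpha=[u^\alpha_{ij}]$, of dimension $n_\alpha$, for each class $\alpha$ of irreducible unitary representations. The trivial class is denoted by $1$. The Fourier coefficients of $\omega$ are $\hat\omega(\alpha)=(\omega\otimes\iota)((u^\alpha)^*)$.

**Theorem 1** (Wang [W, Theorem 4.4]). *Let $\varphi$ be a state on $C(\mathbb G)$ and let $\psi=(\varphi\circ S)\star\varphi$. The following are equivalent.*

1. *There is $p\in[1,2)$ such that $\|\varphi\star x\|_2\le\|x\|_p$ for all $x\in C(\mathbb G)$.*
2. *There is $p\in[1,2)$ such that $\|x\star\varphi\|_2\le\|x\|_p$ for all $x\in C(\mathbb G)$.*
3. *$\|\hat\varphi(\alpha)\|<1$ for every $\alpha\neq1$.*
4. *$\frac1n\sum_{k=1}^n\psi^{\star k}\to h$ as $n\to\infty$.*
5. *The state $\psi$ is non-degenerate: for every nonzero $x\ge0$ there is $k\ge1$ with $\psi^{\star k}(x)>0$.*

Since $\|x\|_p$ is nondecreasing in $p$, one may equally require $p\in(1,2)$.

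### Previous results

For finite groups the characterization is due to Ritter [R]. The link between hypercontraction and strict $L_2$-contraction on mean-zero functions, for classical Markov operators, goes back to Ahlswede and Gács [AG].

The analytic core of Theorem 1 is that a spectral gap makes a unital trace-preserving map $L_p$-improving. Wang gives two proofs of this.

* The first [W, Theorem 1.1] uses 2-positivity to reduce to positive elements. It then combines two multivariable Taylor expansions near $1$ with a compactness argument away from $1$.
* The second [W, Theorem 1.6] is a short deduction from the Ricard–Xu inequality [RX],
$$
\|x\|_p^2\ge|\tau(x)|^2+(p-1)\|x-\tau(x)1\|_p^2\qquad(1<p\le2).
$$
Ricard and Xu derive this from the sharp uniform convexity inequality of Ball, Carlen and Lieb [BCL], which they extend to von Neumann algebras. Their proof uses resolvent integrals and operator convexity.

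The second is the shortest earlier proof I know. It is also the method of the recent weighted version by Gao and L. Wang [GW, §2.3].

For conditions (4) and (5), Wang adapts a left-ideal argument of Woronowicz and passes through Cesàro means of multipliers [W, Lemmas 3.1, 3.3, 4.1]. Non-degenerate states have also been studied through a maximum principle [KNR] and through noncommutative Perron–Frobenius theory [M].

### What is new

The contribution is the proof. Its three main steps compare with Wang's as follows.

| Step | In [W] | Here |
|---|---|---|
| Gap implies improvement | Ricard–Xu, or Taylor expansions with compactness and 2-positivity | Scalar Jensen inequality for $t^p-\lambda^2t^2$ |
| Improvement implies gap | Second derivatives of norms along a self-adjoint eigenvector | Subtract a spectral value |
| Non-degeneracy implies gap | Lemmas 3.1, 3.3 and 4.1 | Evaluate $\psi^{\star k}$ on one explicit element |

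The complete proof of Theorem 1 occupies Sections 2 and 3. It uses no lemma of [W] and no uniform convexity, interpolation or hypercontractivity theorem. The only quantum group input is the standard structure theory stated at the start of Section 3, which [W] also assumes.

Some of the devices have familiar precedents. Splitting off the mean is as in [W]. Replacing $x$ by $|x|$ to decrease the variance is standard for logarithmic Sobolev inequalities (see [DS]). Reading convolution powers as matrix powers is also standard (see [BFS, §3]). Our test element is in the spirit of the maximum principle of [KNR].

## 2. Spectral gap and $L_p$-improvement

Let $A$ be a finite-dimensional C\*-algebra with a faithful tracial state $\tau$, and put $\|x\|_p=\tau(|x|^p)^{1/p}$. Let $1/N$ be the least trace of a nonzero projection of $A$.

For $x\in A$, write the spectral decomposition $|x|=\sum_jt_je_j$, with distinct $t_j$ and nonzero projections $e_j$ summing to $1$. Let $X$ be the random variable taking the value $t_j$ with probability $\tau(e_j)$. Then
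$$
\|x\|_p^p=\mathbb E X^p,\qquad 0\le X\le N\,\mathbb EX,\qquad |\tau(x)|\le\mathbb EX. \tag{2.1}
$$
The second assertion holds because $\tau(e_j)\ge1/N$. For the third, take the polar decomposition $x=v|x|$ and note that $|\tau(ve_j)|=|\tau(e_jve_j)|\le\tau(e_j)$.

**Proposition 2.** *Let $T:A\to A$ be linear, with $T1=1$ and $\tau\circ T=\tau$. Let $\lambda=\lambda(T)$ be the norm of $T$ on the Hilbert space $(\ker\tau,\|\cdot\|_2)$. Then $\lambda<1$ if and only if there is $p\in[1,2)$ such that $\|Tx\|_2\le\|x\|_p$ for all $x\in A$.*

*Proof.* Suppose $\lambda<1$. Choose $p\in(1,2)$ so close to $2$ that
$$
p(p-1)N^{p-2}\ge2\lambda^2. \tag{2.2}
$$
Then $g(t)=t^p-\lambda^2t^2$ satisfies $g''\ge0$ on $(0,N]$, so it is convex on $[0,N]$.

Let $x\ne0$, scaled so that $\|x\|_1=\mathbb EX=1$. By (2.1), $X$ takes values in $[0,N]$, and Jensen's inequality gives
$$
1-\lambda^2=g(\mathbb EX)\le\mathbb Eg(X)=\|x\|_p^p-\lambda^2\|x\|_2^2 .
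$$
The decomposition $A=\mathbb C1\oplus\ker\tau$ is orthogonal and preserved by $T$, and $|\tau(x)|\le1$. Hence
$$
\|Tx\|_2^2\le|\tau(x)|^2+\lambda^2\big(\|x\|_2^2-|\tau(x)|^2\big)\le1-\lambda^2+\lambda^2\|x\|_2^2\le\|x\|_p^p\le\|x\|_p^2 .
$$
The last step holds because $\|x\|_p\ge\|x\|_1=1$.

Conversely, suppose the inequality holds for some $p\in[1,2)$, and let $0\ne y\in\ker\tau$. Take $c$ in the spectrum of $y$ and put $x=y-c1$. Then $x$ is neither zero nor invertible, so $X$ takes both a positive value and the value $0$. Strict Jensen gives $\|x\|_p<\|x\|_2$, and therefore
$$
|c|^2+\|Ty\|_2^2=\|Tx\|_2^2\le\|x\|_p^2<\|x\|_2^2=|c|^2+\|y\|_2^2 .
$$
Thus $\|Ty\|_2<\|y\|_2$. Operator norms are attained in finite dimensions, so $\lambda<1$. ∎

## 3. Proof of Theorem 1

We use these standard facts about a finite quantum group [VD, Wo].

* The Haar state $h$ is a faithful trace, and $S$ is a \*-antiautomorphism. In particular, $\psi$ is a state.
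* $\Delta(u^\alpha_{ij})=\sum_lu^\alpha_{il}\otimes u^\alpha_{lj}$ and $S(u^\alpha_{ij})=(u^\alpha_{ji})^*$.
* (Peter–Weyl) The elements $\sqrt{n_\alpha}\,u^\alpha_{ij}$ form an orthonormal basis of $C(\mathbb G)$ for the inner product $h(x^*y)$. Those with $\alpha\ne1$ span $\ker h$.

Write $\omega(u^\alpha)$ for the scalar matrix $[\omega(u^\alpha_{ij})]$, and put $F_\alpha=\hat\varphi(\alpha)$. Then $\varphi(u^\alpha)=F_\alpha^*$ and $(\varphi\circ S)(u^\alpha)=F_\alpha$. The formula for $\Delta$ gives $(\omega\star\omega')(u^\alpha)=\omega(u^\alpha)\,\omega'(u^\alpha)$, so
$$
\psi^{\star k}(u^\alpha)=(F_\alpha F_\alpha^*)^k. \tag{3.1}
$$

**(1) ⇔ (3) ⇔ (2).** We have
$$
\varphi\star u^\alpha_{ij}=\sum_lu^\alpha_{il}\,\varphi(u^\alpha_{lj}),\qquad u^\alpha_{ij}\star\varphi=\sum_l\varphi(u^\alpha_{il})\,u^\alpha_{lj}.
$$
So both operators are block diagonal in the Peter–Weyl basis. The first acts on the span of each row of $u^\alpha$ by the matrix $F_\alpha^*$. The second acts on the span of each column by the transpose of $F_\alpha^*$. Both therefore fix $1$, preserve $h$, and have $\lambda=\max_{\alpha\ne1}\|F_\alpha\|$. Apply Proposition 2.

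**(3) ⇒ (4).** By (3.1), $\psi^{\star k}(u^\alpha)\to0=h(u^\alpha)$ for $\alpha\ne1$. Also $\psi^{\star k}(1)=1=h(1)$. Thus $\psi^{\star k}\to h$, and the Cesàro means have the same limit.

**(4) ⇒ (5).** If $x\ge0$ is nonzero, the averages of the nonnegative numbers $\psi^{\star k}(x)$ tend to $h(x)>0$. So one of these numbers is positive.

**(5) ⇒ (3).** Fix $\alpha\ne1$. Let $\xi$ be a unit eigenvector of $F_\alpha F_\alpha^*$ for the eigenvalue $\|F_\alpha\|^2$, and put
$$
a=\sum_{i,j}\overline{\xi_i}\,u^\alpha_{ij}\,\xi_j,\qquad x=1-\tfrac12(a+a^*).
$$
Since $u^\alpha$ is unitary, $\|a\|\le1$, so $x\ge0$. Since $h(a)=0$, we have $h(x)=1$, so $x\ne0$. By (3.1),
$$
\psi^{\star k}(x)=1-\|F_\alpha\|^{2k}.
$$
By (5) this is positive for some $k\geq 1$. Hence $\|F_\alpha\|<1$. ∎

## 4. Complements

The rest of the paper is not needed for Theorem 1.

**An explicit exponent.** If $\lambda<1$, one may take $p=2-\delta$ in Proposition 2, where
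$$
\delta=\frac{1-\lambda^2}{2+\log N}.
$$
Indeed, (2.2) holds because
$$
\tfrac12p(p-1)N^{p-2}=(1-\tfrac\delta2)(1-\delta)e^{-\delta\log N}\ge1-\delta\big(\tfrac32+\log N\big)\ge\lambda^2 .
$$

For $\frac12\le\lambda<1$ and $A\ne\mathbb C$, this $\delta$ is optimal up to an absolute factor. To see this, test $Tx=\lambda x+(1-\lambda)\tau(x)1$ on a projection $e$ of trace $1/N$. The inequalities $\lambda N^{-1/2}\le\|Te\|_2\le\|e\|_p=N^{-1/p}$ force $2-p\le4\log(1/\lambda)/\log N$. The Ricard–Xu route gives the somewhat larger range $\lambda^2\le(p-1)N^{1-2/p}$, which in this regime can gain only a constant factor in $2-p$.

**General multipliers** [W, Theorem 4.3]. The two multipliers with symbol $(a_\alpha)$, where $a_1=1$, are the two convolutions by the functional $\omega$ with $\omega(u^\alpha)=a_\alpha$. Proposition 2 needs no positivity. So the block decomposition in Section 3 shows that either multiplier is a contraction $L_p\to L_2$ for some $p\in[1,2)$ exactly when $\|a_\alpha\|<1$ for all $\alpha\ne1$.

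The other conditions in Wang's statement say that $\frac1n\sum_{k=1}^n(a_\alpha a_\alpha^*)^k\to0$ for $\alpha\ne1$. Diagonalizing $a_\alpha a_\alpha^*$ shows that this too is equivalent to $\|a_\alpha\|<1$.

**Compact quantum groups** [W, Lemma 3.3]. Let $\omega$ be a non-degenerate state on any compact quantum group, and let $\alpha\ne1$. The contraction $B=\omega(u^\alpha)$ has no fixed unit vector $\xi$, since the element $x$ built from $\xi$ in Section 3 would satisfy $\omega^{\star k}(x)=0$ for all $k$. Hence
$$
\frac1n\sum_{k=1}^n\omega^{\star k}(u^\alpha)=\frac1n(1-B)^{-1}(B-B^{n+1})\longrightarrow0=h(u^\alpha).
$$
Matrix coefficients span a dense subspace, so the states $\frac1n\sum_{k=1}^n\omega^{\star k}$ converge weak\* to $h$. This is the fact from which Wang deduces the Hopf image formula [W, Theorem 3.4].

## 5. Free products

Let $(A_i,\tau_i)$, $1\le i\le n$, be finite-dimensional C\*-algebras with faithful tracial states, and let $(M,\tau)$ be their von Neumann algebra free product [VDN].

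The algebraic free product $\mathcal A$ is dense in $L_p(M)$ for $1\le p<\infty$. It is the orthogonal sum $\mathbb C1\oplus\bigoplus_{r\ge1}V_r$, where $V_r$ is spanned by the reduced words of length $r$. As a Hilbert space, $V_r$ is the orthogonal sum of the tensor products $\ker\tau_{i_1}\otimes\cdots\otimes\ker\tau_{i_r}$ with consecutive indices distinct.

Given unital trace-preserving linear maps $T_i:A_i\to A_i$, their free product $T$ fixes $1$ and acts on these summands as $T_{i_1}\otimes\cdots\otimes T_{i_r}$.

**Theorem 3** (Wang [W, Theorem 1.9]). *If each $T_i$ is a contraction $L_{p_i}(A_i)\to L_2(A_i)$ for some $p_i\in(1,2)$, then $T$ extends to a contraction $L_p(M)\to L_2(M)$ for some $p\in(1,2)$.*

Step 1 below is Wang's word-length estimate. Step 2 replaces the Ricard–Xu inequality by a cruder bound, obtained by the familiar device of squaring. Step 3 is a standard use of Hölder's inequality (compare [GW, §2.3]), arranged so that the cruder bound suffices.

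*Proof.* **Step 1.** By Proposition 2, $\lambda=\max_i\lambda(T_i)<1$. The $L_2$-adjoint $R$ of $T$ fixes $1$, preserves each $V_r$, and has norm at most $\lambda^r$ there.

Choose an orthonormal basis of each $\ker\tau_i$, let $E$ be their union, and put $C=1+\sum_{e\in E}\|e\|^2$. The reduced words $w$ of length $r$ with letters in $E$ form an orthonormal basis of $V_r$, and $\sum_w\|w\|^2\le C^r$. By Cauchy–Schwarz, $\|z\|\le C^{r/2}\|z\|_2$ for $z\in V_r$. Hence, for $s\ge2$,
$$
\|z\|_s\le\|z\|^{1-2/s}\|z\|_2^{2/s}\le C^{r(1/2-1/s)}\|z\|_2 .
$$
Fix $s\in(2,4]$ with $\rho=\lambda C^{1/2-1/s}<1$, and put $K=\sum_{r\ge1}\rho^r$. Summing over word lengths gives
$$
\|Ry\|_2\le\lambda\|y\|_2,\qquad\|Ry\|_s\le K\|y\|_2\qquad(y\in\mathcal A,\ \tau(y)=0). \tag{5.1}
$$

**Step 2.** We claim that for $c\in\mathbb C$ and $z\in M$ with $\tau(z)=0$,
$$
\|c1+z\|_s^2\le|c|^2+3\|z\|_s^2 . \tag{5.2}
$$
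The case $c=0$ is trivial, so by scaling we may take $c=1$. Since $1\le s/2\le2$ and $z+z^*$ is orthogonal to $1$,
$$
\begin{aligned}
\|1+z\|_s^2=\|1+z+z^*+z^*z\|_{s/2}&\le\|1+z+z^*\|_2+\|z\|_s^2\\
&\le\big(1+4\|z\|_2^2\big)^{1/2}+\|z\|_s^2\le1+3\|z\|_s^2 .
\end{aligned}
$$

**Step 3.** Choose $\theta\in(0,1)$ with $\lambda^2+3\theta K^2\le1$, and define $q>2$ by $1/q=(1-\theta)/2+\theta/s$. Let $x=c1+y\in\mathcal A$ with $\tau(y)=0$. Hölder's inequality, the weighted arithmetic–geometric mean inequality, (5.1) and (5.2) give
$$
\|Rx\|_q^2\le(1-\theta)\|Rx\|_2^2+\theta\|Rx\|_s^2\le|c|^2+(\lambda^2+3\theta K^2)\|y\|_2^2\le\|x\|_2^2 .
$$
Let $p\in(1,2)$ be conjugate to $q$. For every $x\in\mathcal A$,
$$
\|Tx\|_2^2=\tau(x^*\,RTx)\le\|x\|_p\|RTx\|_q\le\|x\|_p\|Tx\|_2 .
$$
So $\|Tx\|_2\le\|x\|_p$, and density completes the proof. ∎

This argument also avoids the bound $(q-1)\sum_{k\ge1}(q-1)^{-2k}\le1$. That bound is used at the end of the proof of Theorem 1.9 in the arXiv text of [W], and it fails for $q$ near $2$.

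## References

[AG] R. Ahlswede and P. Gács, *Spreading of sets in product spaces and hypercontraction of the Markov operator*, Ann. Probab. 4 (1976), 925–939.

[BCL] K. Ball, E. A. Carlen and E. H. Lieb, *Sharp uniform convexity and smoothness inequalities for trace norms*, Invent. Math. 115 (1994), 463–482.

[BFS] T. Banica, U. Franz and A. Skalski, *Idempotent states and the inner linearity property*, Bull. Pol. Acad. Sci. Math. 60 (2012), 123–132.

[DS] P. Diaconis and L. Saloff-Coste, *Logarithmic Sobolev inequalities for finite Markov chains*, Ann. Appl. Probab. 6 (1996), 695–750.

[GW] L. Gao and L. Wang, *Quantum entropy contraction and factorization from hypercontractivity*, arXiv:2609.20753 (2026).

[KNR] M. Kalantar, M. Neufang and Z.-J. Ruan, *Poisson boundaries over locally compact quantum groups*, arXiv:1111.5828.

[M] J. P. McCarthy, *The ergodic theorem for random walks on finite quantum groups*, arXiv:2004.01234.

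[R] D. L. Ritter, *A convolution theorem for probability measures on finite groups*, Illinois J. Math. 28 (1984), 472–479.

[RX] É. Ricard and Q. Xu, *A noncommutative martingale convexity inequality*, Ann. Probab. 44 (2016), 867–882.

[VD] A. Van Daele, *The Haar measure on finite quantum groups*, Proc. Amer. Math. Soc. 125 (1997), 3489–3500.

[VDN] D. V. Voiculescu, K. J. Dykema and A. Nica, *Free Random Variables*, CRM Monograph Series 1, Amer. Math. Soc., 1992.

[W] S. Wang, *$L_p$-improving convolution operators on finite quantum groups*, Indiana Univ. Math. J. 65 (2016); arXiv:1412.2085. Numbering follows the arXiv version.

[Wo] S. L. Woronowicz, *Compact quantum groups*, in: Symétries quantiques (Les Houches, 1995), North-Holland, 1998, 845–884.
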